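\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cU}{\mathcal U}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{A finite dimensional approximation to the pinned Feynman integral in real time on symmetric spaces and negatively curved manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
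\maketitle

\begin{abstract}
Let $M$ be a Hadamard manifold and $H=-\frac12\Delta+V$. Feynman's formula writes the kernel of $e^{-itH}$ as the informal oscillatory integral
\[
K_t(x,y)\ \text{``}{=}\text{''}\ \frac1Z\int_{\sigma(0)=x}\delta_y(\sigma(t))\,
e^{i\int_0^t[\frac12|\sigma'|^2-V(\sigma)]ds}\,\mathcal D\sigma .
\]
We prove this formula in two cases: when $M$ is a symmetric space of non-compact type and $V=0$, and when $M$ has pinched negative curvature and $V$ and the curvature have bounded derivatives. The integral is restricted to the manifold of all piecewise geodesics from $x$ to $y$ with $n$ pieces, equipped with the volume that Andersson--Driver and Li use for Wiener measure. No cutoff is placed on the length or the energy of the paths. We show that these finite dimensional integrals exist as Fresnel integrals, and that they converge to $K_t(x,y)$ uniformly on $M\times M$ with error $O(1/n)$.
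\end{abstract}

\tableofcontents

\section{Introduction}

Let $(M^d,g)$, $d\ge2$, be a Hadamard manifold, let $V$ be a bounded real potential, and put $H=-\frac12\Delta+V$. The Schr\"odinger equation $i\partial_t\phi=H\phi$ is solved by the unitary group $e^{-itH}$. Let $K_t$ be its distribution kernel. Feynman's formulation of quantum mechanics \cite{Fey} rests on the informal identity
\begin{equation}\label{feyn}
K_t(x,y)=\text{``}\frac1Z\int_{\sigma(0)=x}\delta_y(\sigma(t))\,
e^{i\int_0^t[\frac12|\sigma'(s)|^2-V(\sigma(s))]ds}\,\mathcal D\sigma\text{''}.
\end{equation}
In imaginary time, \eqref{feyn} becomes a statement about pinned Wiener measure. Li \cite{Li} proved that statement on symmetric spaces of non-compact type by a finite dimensional approximation. Here we show that the same approximation proves \eqref{feyn} itself, on those spaces and also in variable negative curvature.

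\subsection{Finite Dimensional Approximation Scheme in Real Time}

The imaginary time theory is well developed. Andersson and Driver \cite{AD} approximated Wiener measure by Riemannian volumes on spaces of piecewise geodesics. Heat semigroups and heat kernels of compact manifolds are treated in \cite{BP,Lud}, and pinned measures in \cite{Li}.

In real time the integrand has modulus one and there is no limiting measure. On $\mathbb R^d$, convergence of the kernels was proved by Fujiwara \cite{Fuj} and, for rough potentials, by Nicola and Trapasso \cite{NT}. On manifolds, Elworthy and Truman \cite{ET} proposed to define the integral through the Cartan development, which leads to the volume of \cite{AD}. Drago, Mazzucchi and Moretti \cite{DMM} carried this out for functions of finite energy on compact Lie groups, and they describe the problem for general manifolds as essentially open. Miyanishi \cite{Miy} and Fukushima \cite{Fuk} use another scheme on compact manifolds. They keep only short geodesic segments, weight them by the Van Vleck determinant, and prove convergence of operators. We know of no earlier proof, on any curved manifold, that the pinned real time integrals converge to $K_t(x,y)$ pointwise.

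\begin{definition}[Piecewise geodesic spaces]
Fix $t>0$. Let $\tau=t/n$ and $\cP=\{s_j=j\tau\}_{j=0}^n$. Let $H^x_\cP(M)$ be the manifold of continuous paths $\sigma:[0,t]\to M$ with $\sigma(0)=x$ that are geodesic on each $[s_{j-1},s_j]$. It carries the metric
\[
\la Y,Y\ra_{G^1_\cP}=\tau\sum_{j=1}^n\Big|\frac{\nabla Y}{ds}(s_{j-1}+)\Big|^2 .
\]
Let $H^{x,y}_\cP(M)$ be the submanifold on which $\sigma(t)=y$. As in \cite{Li}, we give it the induced volume divided by the normal Jacobian of the end point map, and we call this measure $\mathrm{vol}^{x,y}_\cP$.
\end{definition}

\begin{definition}[Approximate pinned integral]
Let $E(\sigma)=\int_0^t|\sigma'|^2ds$ and $V_\cP(\sigma)=\frac\tau2\sum_{j=1}^n[V(\sigma(s_{j-1}))+V(\sigma(s_j))]$. For $\varepsilon>0$ put
\begin{equation}\label{defK}
K^\varepsilon_\cP(x,y)=(2\pi i)^{-nd/2}\int_{H^{x,y}_\cP(M)}
e^{i[\frac12E-V_\cP]}\,e^{-\varepsilon E/2}\,d\mathrm{vol}^{x,y}_\cP .
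\end{equation}
The \textbf{pinned Fresnel integral} is $K_\cP=\lim_{\varepsilon\downarrow0}K_\cP^\varepsilon$, the limit being taken at fixed $n$.
\end{definition}

Let $J(x,y)$ be the Jacobian of $\exp_x$ at $\exp_x^{-1}y$. In terms of $v_j=\tau\sigma'(s_{j-1}+)$, the volume of $G^1_\cP$ is $\tau^{-nd/2}dv_1\cdots dv_n$; see \cite[Section 4]{AD}. With $x_j=\sigma(s_j)$, the co-area formula therefore gives
\begin{equation}\label{vol}
d\mathrm{vol}^{x,y}_\cP=\tau^{-nd/2}\prod_{j=1}^nJ(x_{j-1},x_j)^{-1}\,dx_1\cdots dx_{n-1}.
\end{equation}

\subsection{Main Theorems}

Throughout, one of the following hypotheses holds. We write $C_b^\infty$ for smooth objects that are bounded together with each covariant derivative.
\begin{itemize}
\item[(S)] $M$ is a symmetric space of non-compact type, of any rank, and $V=0$.
\item[(N)] $M$ has sectional curvature at most $-\kappa^2<0$, and the curvature tensor and $V$ belong to $C_b^\infty$.
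\end{itemize}

\begin{theorem}\label{thm1}
For each $t>0$ there are $n_0$ and $C$ such that, for $n\ge n_0$, the limit $K_\cP$ exists uniformly on $M\times M$. It is the kernel of an operator $U_\cP$ on $L^2(M)$ with $\|U_\cP\|\le C$, and
\[
\|U_\cP f-e^{-itH}f\|_{L^2}\le \frac Cn\|f\|_{H^2}.
\]
\end{theorem}

The main result is the pinned statement.

\begin{theorem}\label{thm2}
For each $t>0$ the kernel $K_t$ is a bounded continuous function, and there are $n_0$ and $C$ such that
\[
\sup_{x,y\in M}|K_\cP(x,y)-K_t(x,y)|\le\frac Cn\qquad(n\ge n_0).
\]
\end{theorem}

The real time counterpart of the main theorem of \cite{Li} follows.

\begin{corollary}\label{cor}
Fix $0=t_0<t_1<\dots<t_{k+1}=t$ and $F\in L^1(M^k)$. Insert $F(\sigma(t_1),\dots,\sigma(t_k))$ in \eqref{defK} and let $\varepsilon\downarrow0$. For all large $n$ such that every $t_j$ lies in $\cP$, the result is
\[
\int_{M^k}F(x_1,\dots,x_k)\prod_{j=1}^{k+1}K_{t_j-t_{j-1}}(x_{j-1},x_j)\,dx_1\cdots dx_k+O(\|F\|_{L^1}/n),
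\]
where $x_0=x$ and $x_{k+1}=y$. The error is uniform in $x$ and $y$.
\end{corollary}

\begin{remark}
On a wave of frequency $\xi$, one step of the scheme acts like $e^{-i\tau H}$ multiplied by $J^{-1/2}$, where $J$ is taken along a geodesic of length $\tau|\xi|$. Negative curvature thus damps high frequencies, and this replaces the positivity available in imaginary time. Two difficulties remain. Segments of every length occur, far beyond the Ehrenfest time. Also, the $\delta$--function contains every frequency, so a bound in $L^2$ does not control the kernel. Hadamard manifolds outside (S) and (N), for instance those with flat regions, are not covered.
\end{remark}

Several ideas are borrowed. Fukushima \cite{Fuk} proves stability of a time slicing by semiclassical calculus. We treat the geodesic flow as a problem of normally hyperbolic trapping, as in \cite{FT,NZ}, and Lemma \ref{unc} is a form of the cancellation found by Dolgopyat and Liverani \cite{Dol,Liv}. Long time WKB expansions in negative curvature appear in \cite{AN}. The principle that outgoing waves do not return underlies the smoothing theorems of \cite{CKS,Doi}.

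\subsection{Structure of the Paper}

Section 2 fixes notation and collects the tools. Section 3 studies a single step of the scheme. Section 4 bounds the contribution of long segments, by a convexity argument under (S) and by lifting to the unit tangent bundle under (N). Section 5 proves stability and Theorem \ref{thm1}. Section 6 proves Theorem \ref{thm2} and Corollary \ref{cor}. The appendix contains some ODE estimates.

\section{Preliminaries in Geometry and Semiclassical Analysis}

\begin{convention}
Unmarked norms are $L^2$ norms or operator norms on $L^2$. The constants $c,C$ and the polynomial $P(\cdot)$ may change from line to line. We write $O(h^\infty)$ for a quantity of norm at most $C_Nh^N$ for every $N$. Adding a constant to $V$ multiplies $K_\cP$ and $K_t$ by the same phase, so we assume $V\ge0$. We fix an even smooth function $\chi$, nonincreasing on $[0,\infty)$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$.
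\end{convention}

Put $S(x,y)=\frac12d(x,y)^2$. The function $J$ is symmetric, and
\begin{equation}\label{Jlow}
J(x,y)\ge1+c\,d(x,y)^2,\qquad J(x,y)\ge ce^{c\,d(x,y)}.
\end{equation}
Under (N) this is G\"unther's comparison theorem. Under (S) it follows from the formula $J=\prod_{\alpha>0}(\sinh\alpha/\alpha)^{m_\alpha}$, a product over the positive roots. The next lemma is proved in the appendix.

\begin{lemma}\label{ode}
\emph{(a)} On $\{d(x,y)\le R\}$, the derivatives of order $k$ of $S$ and $J^{\pm1}$ in both variables are at most $C_ke^{C_kR}$. The same holds for the derivatives of $\exp$ on $\{|v|\le R\}$.

\emph{(b)} $|\nabla_x^kS|+|\nabla_x^k\log J|\le C_k\la d(x,y)\ra^{C_k}$.

\emph{(c)} Let $\phi$ be a smooth convex function, which may depend on a parameter $T$, and let $D=\partial_T+\nabla\phi\cdot\nabla$. Then
\[
D|\nabla^kf|\le|\nabla^kDf|+p_k\sum_{j<k}|\nabla^jf|,
\]
where $p_k$ is a polynomial in $|\nabla\phi|,\dots,|\nabla^{k+1}\phi|$.
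\end{lemma}

We use the semiclassical calculus of \cite{Zw} and \cite[Appendix E]{DZ}. It holds uniformly on manifolds of bounded geometry, by means of the charts and partitions of unity of \cite{Sh}. For $0\le\delta<\frac12$, let $\Psi_\delta$ consist of the operators whose symbols satisfy
\[
|\partial_x^\alpha\partial_\xi^\beta a|\le C_{\alpha\beta}h^{-\delta(|\alpha|+|\beta|)}\la\xi\ra^{-|\beta|},
\]
modulo operators that are $O(h^\infty)$ between all Sobolev spaces. An operator is \emph{supported} in a set if its full symbol is. Let $\Psi^c\subset\Psi_0$ consist of the operators whose support is bounded in $\xi$. We use the following standard facts.
\begin{itemize}
\item $\Psi_\delta$ is an algebra of uniformly bounded operators. It is invariant under diffeomorphisms with bounded derivatives and contains the usual elliptic parametrices. Operators with disjoint supports have product $O(h^\infty)$.
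\item If $\psi\in C_c^\infty(\mathbb R)$, then $\psi(h^2H)\in\Psi^c$, with principal symbol $\psi(|\xi|^2/2)$.
\item (Egorov) For bounded $T$, conjugation by $e^{-ihTH}$ preserves $\Psi^c$ and moves supports by the geodesic flow at time $T$.
\item (Sharp G\aa rding) If $\delta=0$ and $a$ is real, then $\operatorname{Re}\Op_h(a)\le\sup a+Ch\|a\|$, where $\|a\|$ is a fixed symbol seminorm.
\end{itemize}

\begin{notation}
Let $\pi:SM\to M$ be the unit tangent bundle, with the Sasaki metric. We normalize the Liouville measure so that $\pi^*$ is an isometry, and $\pi_*$ denotes its adjoint. Let $X$ generate the geodesic flow $\varphi^s$. Then $e^{sX}u=u\circ\varphi^s$ is unitary and $\cX=-iX$ is self-adjoint.

A covector $\xi$ at $(x,\theta)\in SM$ has a component $\omega=\xi(X)$ and components $\zeta=(\zeta_V,\zeta_H)$ on the vertical and horizontal copies of $\theta^\perp$. The operator $e^{sX}$ moves covectors by $G^s\xi=\xi\circ d\varphi^s$. Along $G^s$, in a parallel frame, the Jacobi equation reads
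\begin{equation}\label{jac}
\dot\omega=0,\qquad\dot\zeta_V=\zeta_H,\qquad\dot\zeta_H=\mathcal K\zeta_V .
\end{equation}
Here $\mathcal K$ is minus the Jacobi operator, so $\kappa^2\le\mathcal K\le C$ under (N).
\end{notation}

\begin{lemma}\label{tools}
Let $A\in\Psi_\delta(SM)$.

\emph{(a)} If $\zeta_V\ne0$ on the support of $A$, then $A\pi^*$ and $\pi_*A$ are $O(h^\infty)$.

\emph{(b)} If $A$ is supported in $\{|\zeta|\le Ch^\delta,\ c\le|\omega|\le C\}$, then
$\|A\pi^*\|+\|\pi_*A\|\le Ch^{\delta(d-1)/2}$.

\emph{(c)} Suppose $|\zeta|\le C\la\omega\ra$ on the support of $A$. Let $K\subset\mathbb R$ be a closed set at positive distance from the values of $\omega$ there. If $K$ is bounded, or if $A\in\Psi^c$, then $1_K(h\cX)A=O(h^\infty)$.
\end{lemma}

\begin{proof}
In a local trivialization, $A\pi^*$ is a pseudodifferential operator on $M$ with values in $L^2(S^{d-1})$. Its symbol is the full symbol of $A$ restricted to $\zeta_V=0$. This gives (a). In (b), for fixed $(x,\xi)\in T^*M$ the restricted symbol and its derivatives are supported in a cap of measure $O(h^{\delta(d-1)})$. The Calder\'on--Vaillancourt theorem gives the bound. Taking adjoints handles $\pi_*A$.

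For (c), let $z\in K$. By ellipticity, $A=(h\cX-z)^NA_z+O(h^\infty)$ with $A_z$ uniformly bounded. Hence $\|1_{[z,z+h]}(h\cX)A\|\le C_Nh^N$. The set $K\cap[-1/h,1/h]$ is covered by $O(h^{-2})$ such intervals. If $A\in\Psi^c$, the rest of $K$ is controlled by $\|(h\cX)^NA\|\le C_N$.
\end{proof}

\section{Approximate Propagators}

For a function $b$ on $M\times M$, let $I_\tau[b]$ be the operator with kernel $(2\pi i\tau)^{-d/2}e^{iS/\tau}b$. For a function $\beta$ on $[0,\infty)$, put $Q[\beta]=I_\tau[\beta(d(x,y))/J]$. Then
\[
Q[\beta]f(x)=(2\pi i\tau)^{-d/2}\int_{T_xM}e^{i|v|^2/2\tau}\beta(|v|)f(\exp_xv)\,dv .
\]
In polar coordinates this says that $Q[\beta]=\pi_*\Phi_\beta(\cX)\pi^*$, where
\begin{equation}\label{Phi}
\Phi_\beta(\omega)=|S^{d-1}|(2\pi i\tau)^{-d/2}\int_0^\infty e^{ir^2/2\tau+ir\omega}\beta(r)r^{d-1}dr .
\end{equation}
By \eqref{vol}, $K^\varepsilon_\cP$ is the kernel of $(W^\varepsilon)^n$, where
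\[
W^\varepsilon=e^{-i\tau V/2}\,Q[e^{-\varepsilon r^2/2\tau}]\,e^{-i\tau V/2}.
\]
The operators $Q[\beta]$ and $W^\varepsilon$ have symmetric kernels.

\subsection{Short Segments}

\begin{lemma}\label{short}
There is $N$ such that the following holds for $R\ge1$, $\tau\le1$ and smooth $b$ supported in $\{d(x,y)\le R\}$. Put $s_b(x,\xi)=(|b|^2J)(x,\exp_x(-\xi))$ and $e_b=C\tau e^{CR}\|b\|_{C^N}^2$. Then
\[
\|I_\tau[b]I_\tau[b]^*-\Op_\tau(s_b)\|\le e_b,\qquad\|I_\tau[b]\|^2\le\sup|b|^2J+e_b .
\]
\end{lemma}

\begin{proof}
Normalize $\|b\|_{C^N}=1$. The kernel of $I_\tau[b]I_\tau[b]^*$ is
\[
L(x,x')=(2\pi\tau)^{-d}\int e^{i(S(x,y)-S(x',y))/\tau}\,b(x,y)\overline{b(x',y)}\,dy,
\]
and it vanishes for $d(x,x')>2R$. By Lemma \ref{ode}(a), the $y$-gradient of $S(x,y)-S(x',y)$ has length
\[
|\exp_y^{-1}x-\exp_y^{-1}x'|\ge ce^{-CR}d(x,x'),
\]
while its derivatives of order $k$ are at most $C_ke^{C_kR}d(x,x')$. Write $x'=\exp_x(\tau z)$. Integration by parts gives $|L|\le Ce^{CR}\tau^{-d}\la z\ra^{-d-3}$. The same bound holds for
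\[
L_0(x,x')=(2\pi\tau)^{-d}\int_{T_xM}e^{i\la v,z\ra}s_b(x,-v)\,dv,
\]
which, cut off near the diagonal, is the kernel of $\Op_\tau(s_b)$ in normal coordinates.

For $\tau|z|^2\le1$, substitute $y=\exp_xv$ in $L$. The phase becomes $\la v,z\ra+\Theta$, where the $v$-derivatives of $\Theta$ of order $k\ge0$ are at most $C_ke^{C_kR}\tau|z|^2$. So $L-L_0$ has the form of $L_0$, with an amplitude whose derivatives are at most $C_ke^{C_kR}\tau\la z\ra^2$. Integrating by parts,
\[
|L-L_0|\le Ce^{CR}\tau^{1-d}\la z\ra^{-d-1}.
\]
For $\tau|z|^2\ge1$ this bound follows from the two separate bounds. The Schur test gives the first assertion, and the sharp G\aa rding inequality gives the second.
\end{proof}

\subsection{Low Frequencies}

\begin{lemma}\label{low}
Let $\beta$ be a Schwartz function supported in $[R_0,\infty)$, $R_0>0$, with $|\beta^{(k)}(r)|\le C_kr^{-k}$. Let $\psi\in C_c^\infty((-\infty,R_0^2/2))$. Then $Q[\beta]\psi(\tau^2H)=O(\tau^\infty)$, with constants that depend on $\beta$ only through $R_0$ and the $C_k$.
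\end{lemma}

\begin{proof}
The fibres of $\pi$ are totally geodesic. Hence $\pi^*\psi(\tau^2H)=A\pi^*$, where $A=\psi(\tau^2(-\frac12\Delta_{SM}+V\circ\pi))$. This operator lies in $\Psi^c$, with parameter $h=\tau$, and is supported in $\{|\omega|\le R'\}$ for some $R'<R_0$. Fix $R''\in(R',R_0)$. Integration by parts in \eqref{Phi} shows that $\Phi_\beta=O(\tau^\infty)$ for $|\tau\omega|\le R''$. Integrating by parts only where $r\ge2|\tau\omega|+1$ gives $|\Phi_\beta|\le C\tau^{-d/2}\la\tau\omega\ra^d$ for all $\omega$. Now apply Lemma \ref{tools}(c) to $(1+\tau^2\cX^2)^dA$ with $K=\{|z|\ge R''\}$.
\end{proof}

In the next lemma it is essential that $P_k$ has order $k$, and not $2k$.

\begin{lemma}\label{expand}
Let $b\in C_b^\infty$ be supported in $\{d(x,y)\le2\}$, and let $N\ge0$. There are differential operators $P_k$ of order at most $k$, with $C_b^\infty$ coefficients, such that for $\tau\le1$
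\[
\Big\|I_\tau[b]f-e^{-i\tau H}\sum_{k<N}\tau^kP_kf\Big\|\le C\tau^N\|f\|_{H^N}.
\]
\end{lemma}

\begin{proof}
Fix finitely many vector fields $Y_l\in C_b^\infty$ that span $TM$ uniformly. If $b$ vanishes on the diagonal, then $b=\la B,\nabla_yS\ra$ for a field $B=\sum_lB^l(x,y)Y_l(y)$ with $B^l\in C_b^\infty$ supported in $\{d(x,y)\le2\}$. Integration by parts gives
\begin{equation}\label{ibp}
I_\tau[b]f=i\tau\Big(I_\tau[\dv_yB]f+\sum_lI_\tau[B^l]Y_lf\Big).
\end{equation}
If $b$ vanishes for $d(x,y)\le1$, we may choose $B$ to vanish there too. Iterating \eqref{ibp} and using Lemma \ref{short}, we then get $\|I_\tau[b]f\|\le C\tau^N\|f\|_{H^N}$.

We argue by induction on $N$. The case $N=0$ is Lemma \ref{short}. Let $N\ge1$, $r=d(x,y)$ and $a=\chi(r)J^{-1/2}$. Since $\Delta_xS=d+r\partial_r\log J$,
\begin{equation}\label{vv}
(\partial_s+iH)I_s[a]=I_s[iH_xa]+s^{-1}I_s[r\chi'(r)J^{-1/2}].
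\end{equation}
For $f\in C_c^\infty$, stationary phase gives $I_s[a]f\to f$ as $s\to0$. Use Duhamel's formula. Apply the induction hypothesis to the first term of \eqref{vv}, and the bound just proved to the second. This proves the assertion for $b=a$. A general $b$ is the sum of $a(x,y)b(y,y)$ and an amplitude that vanishes on the diagonal. The latter is handled by \eqref{ibp} and the induction hypothesis.
\end{proof}

\section{Long Segments}

\begin{proposition}\label{long}
Let $\beta$ range over a bounded set of smooth functions supported in $[1,4]$, and put $F_R=Q[\beta(\cdot/R)]$. For every $\gamma_1>0$ there is $\eta>0$ such that, for small $\tau$,
\[
\|F_R\|\le C(\tau/R)^\eta\qquad\text{for all }R\ge\gamma_1\log(1/\tau).
\]
\end{proposition}

\subsection{Symmetric Spaces}

Write $M=G/K$ with base point $o$ and Iwasawa decomposition $G=NAK$. Define $\mathsf A(x)\in\mathfrak a$ by $x\in N\exp(\mathsf A(x))o$, and let $\rho$ be the half sum of the positive roots. We use these facts from \cite[Chapter IV]{Hel} and \cite{GV}.
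\begin{itemize}
\item The spherical function $\varphi_\lambda$, $\lambda\in\mathfrak a^*$, is the $K$-average of $e^{(i\lambda+\rho)(\mathsf A(x))}$. It is Weyl invariant in $\lambda$. Moreover $\varphi_0(x)\le Ce^{-c\,d(o,x)}$, and $|\partial_\lambda^\alpha\varphi_\lambda(x)|\le C_\alpha\la d(o,x)\ra^{|\alpha|}\varphi_0(x)$.
\item An invariant operator $F$ has the multiplier $\hat F(\lambda)=\int F(o,x)\varphi_\lambda(x)dx$, and $\|F\|=\sup|\hat F|$. The inversion and Plancherel formulas hold with a density $p(\lambda)$, all of whose derivatives are $O(\la\lambda\ra^d)$.
\end{itemize}

\begin{proof}[Proof of Proposition \ref{long} under \emph{(S)}]
We show that $\|F_R\|\le Ce^{-cR}$ for $R\ge1$ and $\tau\le1$, which is stronger. With $r=d(o,x)$,
\[
\hat F_R(\lambda)=(2\pi i\tau)^{-d/2}\int_Me^{i\phi/\tau}\beta(r/R)\,w\,dx,
\]
where $\phi=S(o,\cdot)+\tau\lambda(\mathsf A)$ and $w=J(o,\cdot)^{-1}e^{\rho(\mathsf A)}$.

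By Weyl invariance we may take $-\lambda$ in the closed positive chamber. Then $\lambda(\mathsf A)$ is $|\lambda|$ times a Busemann function, and so it is convex. Hence $\nabla^2\phi\ge g$. Thus $\phi$ has a single critical point $x_c$, and $|\nabla\phi(x)|\ge d(x,x_c)$.

The derivatives of $\mathsf A$ of positive order are bounded, since $NA$ acts transitively and changes $\mathsf A$ by constants. Also $\tau|\lambda|\le|\nabla\phi|+r$. By Lemma \ref{ode}(b), on the shell $\Sigma=\{R/2\le r\le5R\}$,
\[
|\nabla^k\phi|\le P(R)(1+|\nabla\phi|),\qquad|\nabla^kw|\le P(R)w\qquad(k\ge1).
\]
Put $m=(1+|\nabla\phi|^2/\tau)^{1/2}$. The operator $m^{-2}(1-i\nabla\phi\cdot\nabla)$ fixes $e^{i\phi/\tau}$. Written in terms of $\sqrt\tau\nabla$, its coefficients and their derivatives are at most $P(R)/m$. Integrating by parts $d+1$ times,
\[
|\hat F_R(\lambda)|\le P(R)\tau^{-d/2}\int_{R\le r\le4R}m^{-d-1}w\,dx
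\le P(R)\Big(\sup_{R\le r\le4R}w+\int_\Sigma w\,dx\Big).
\]
The last step splits the integral at $d(x,x_c)=1$. Since $|\nabla\log w|\le P(R)$, the supremum is at most $P(R)\int_\Sigma w$. Finally,
\[
\int_\Sigma w\,dx=\int_{R/2\le|v|\le5R}\varphi_0(\exp_ov)\,dv\le P(R)e^{-cR}.\qedhere
\]
\end{proof}

\subsection{Lifting to the Unit Tangent Bundle}

Assume (N). Let $\delta=\frac12-\epsilon$, with $\epsilon>0$ to be chosen. Put
\[
\mu=h^\delta\la\omega\ra,\qquad q=\la\zeta_V,\zeta_H\ra .
\]
Cutoffs in $|\zeta|/\mu$, and cutoffs in $q/|\zeta|^2$ on $\{|\zeta|\ge\mu\}$, are symbols of the class $\Psi_\delta$.

By \eqref{jac}, $\mu$ is constant along $G^s$ and $\dot q\ge c|\zeta|^2\ge2cq$. In unit time $|\zeta|$ changes by a bounded factor. So for some $\alpha>0$, the increase of $q$ over a unit time interval is at least $4\alpha|\zeta|^2$, with $|\zeta|$ taken at either end. Put $\Gamma=\{q\ge-\alpha|\zeta|^2,\ |\zeta|\ge\mu\}$. Starting from $\Gamma$, the function $q$ is at least $3\alpha\mu^2$ after unit time and then grows exponentially. Hence there is $s_0$ such that
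\begin{equation}\label{cone}
G^s\Gamma\subset\{q\ge3\alpha|\zeta|^2,\ |\zeta|\ge4\mu\}\qquad(s\ge s_0).
\end{equation}

\begin{lemma}\label{escape}
Let $D,B\in\Psi_\delta$ be supported in $\Gamma$ and in $\{|\zeta|\le2\mu\}$ respectively. Then $\pi_*e^{sX}D$ and $Be^{sX}D$ are $O(h^\infty)$, uniformly for $2s_0\le s\le4/h$. The same holds with $q$ and $s$ replaced by $-q$ and $-s$.
\end{lemma}

\begin{proof}
Choose $A\in\Psi_\delta$ supported in $\{q\ge\alpha|\zeta|^2,\ |\zeta|\ge3\mu\}\subset\Gamma$, with symbol $1$ near the right side of \eqref{cone}. Then $(1-A)e^{s_0X}D=O(h^\infty)$. Likewise $N_s=(1-A)e^{sX}A$ is $O(h^\infty)$ for $s_0\le s\le2s_0$. The identity
\[
N_{s+s'}=N_se^{s'X}A+(1-A)e^{sX}N_{s'}
\]
gives $\|N_{2s}\|\le C\|N_s\|$. Therefore $\|N_s\|\le Cs^C\sup_{s_0\le s'\le2s_0}\|N_{s'}\|$, which is $O(h^\infty)$ for $s_0\le s\le4/h$. It follows that
\[
e^{sX}D=Ae^{(s-s_0)X}Ae^{s_0X}D+O(h^\infty).
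\]
Now $BA=O(h^\infty)$, and $\pi_*A=O(h^\infty)$ by Lemma \ref{tools}(a). The last assertion follows by reversing time in \eqref{jac}.
\end{proof}

\begin{lemma}\label{unc}
Let $\gamma>0$ be small. Put $T=\gamma\log(1/h)$ and $\eta_1=\kappa\gamma/8$, and assume $\epsilon\le\eta_1$. If $B,B'\in\Psi_\delta$ are supported in $\{|\zeta|\le Ch^\delta,\ c\le|\omega|\le C\}$, then $\|Be^{TX}B'\|\le Ch^{\eta_1}$.
\end{lemma}

\begin{proof}
By ellipticity, $B'=hXB''+O(h^\infty)$ with $B''$ of the same type. Let $\|f\|=\|f'\|=1$, and put
\[
u'=B''f,\qquad u=hXu',\qquad w=e^{-TX}B^*f'.
\]
We must bound $\la u,w\ra$. Put $\Lambda=h^{\delta-1}$. By the support condition, the vertical gradients of $u$, $u'$ and $B^*f'$ have norm $O(\Lambda)$. Their full gradients have norm $O(1/h)$.

Lift these functions to the bundle of orthonormal frames $(e_1,\dots,e_d)$, with $e_1=\theta$. Let $H_j$ be the horizontal lift of $e_j$, so that $H_1=X$. Let $V_j$ generate the rotation of $e_1$ towards $e_j$. Let $(U_{jk})$ be the second fundamental form, at the given point, of the sphere of radius $T$ with outer normal $e_1$. Put
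\[
Y=V_2,\qquad Z=H_2+\sum_{j\ge2}U_{j2}V_j .
\]
The matrix $U$ is bounded, and its derivatives of order at most $3$ are $O(e^{C_1T})$. The field $Z$ projects to the image under $d\varphi^T$ of a vertical vector. By Rauch's theorem that vector has length $O(e^{-\kappa T})$. Hence $\|Zw\|\le Ce^{-\kappa T}\Lambda$. Since $[V_2,H_2]=-H_1$, the field $[Y,Z]+X$ is vertical, with coefficients $O(e^{C_1T})$. Increase $C_1$ so that it covers all the exponential bounds below. Take $\gamma$ so small that $e^{C_1T}\le h^{-1/10}$ and $\nu:=\kappa\gamma\le1/10$.

Let $\cU_s$ be the unitary group generated by $\tilde Z=Z+\frac12\dv Z$, and let $|s|\le s_1:=h^{(1-\nu)/2}$. Then
\begin{equation}\label{wslow}
\|\cU_sw-w\|\le Cs_1(h^\nu\Lambda+h^{-1/10})\le Ch^{\nu/2-\epsilon}.
\end{equation}
For these $s$, the operator $\cU_s$ is uniformly bounded on $H^1$. Taylor's formula in $s$ gives
\[
\|(\cU_{-s}Y\cU_s-Y+sX)u'\|\le Ch^{-1/10}(|s|\Lambda+s^2/h).
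\]
Pair this with $\cU_{-s}u$. As $Y$ is skew-adjoint, the first two terms contribute $-\la\cU_su',Yu\ra$ and $-\la Yu',\cU_{-s}u\ra$, and both are $O(\Lambda)$. Since $hXu'=u$, we obtain
\[
|\la\cU_su,u\ra|\le C\min(1,h\Lambda/|s|)+Ch^{-1/10}(h\Lambda+s_1).
\]
Now $h\Lambda/s_1=h^{\nu/2-\epsilon}\le h^{3\nu/8}$. So the average $\bar u=s_1^{-1}\int_0^{s_1}\cU_su\,ds$ satisfies
\[
\|\bar u\|^2\le\frac2{s_1}\int_0^{s_1}|\la\cU_su,u\ra|\,ds\le Ch^{\nu/4}.
\]
By \eqref{wslow}, $|\la u,w\ra|\le|\la\bar u,w\ra|+Ch^{3\nu/8}\le Ch^{\nu/8}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{long} under \emph{(N)}]
Put $h=\tau/R$, so that $R$ and $1/\tau$ are at most $1/h$. Let $\Phi=\Phi_{\beta(\cdot/R)}$. Van der Corput's lemma gives
\begin{equation}\label{vdc}
|\Phi|\le C\tau^{-(d-1)/2}R^{d-1}=C(R/h)^{(d-1)/2}.
\end{equation}
Integration by parts gives $\Phi(\omega)=O(h^\infty)$ for $h\omega\notin[-5,-\frac12]$.

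Fix $\gamma\le\gamma_1/4$ as in Lemma \ref{unc}, and put $\epsilon=\eta_1/4d$. For small $\tau$ we have $2s_0\le T\le R/2$. Decompose
\[
1=B+B_\infty+D_++D_0+D_-
\]
in $\Psi_\delta$, with the following supports.
\begin{itemize}
\item $B$ and $B_\infty$ are supported in $\{|\zeta|\le2\mu\}$. Moreover $-6\le\omega\le-\frac14$ on the support of $B$, and $\omega\notin[-\frac{11}2,-\frac13]$ on that of $B_\infty$.
\item $D_0$ and $D_\pm$ are supported in $\{|\zeta|\ge\mu\}$. Moreover $|q|\le\alpha|\zeta|^2$ for $D_0$, and $\pm q\ge\frac\alpha2|\zeta|^2$ for $D_\pm$.
\end{itemize}
Let $j\ge1$ be a bounded integer with $jT\le R/2$. For $0\le l\le j$ put
\[
\Phi_l=\Phi(\cX)e^{-lTX},\qquad L_l=(e^{TX}B)^l\pi^*.
\]
By \eqref{Phi}, $\Phi_l$ is an integral of the operators $e^{sX}$ over $R/2\le s\le4R$, with total weight at most $h^{-C}$. Lemma \ref{escape}, its adjoint and Lemma \ref{tools} show that
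\[
\Phi_lB_\infty,\qquad\pi_*\Phi_l(D_++D_0),\qquad D_-L_l
\]
are all $O(h^\infty)$. Hence
\[
\pi_*\Phi_lL_l=\pi_*\Phi_lBL_l+O(h^\infty),
\]
and $\Phi_lBL_l=\Phi_{l+1}L_{l+1}$ for $l<j$. For the same reasons $B_\infty\Phi_j$, $\pi_*D_+$ and $(D_0+D_-)\Phi_jB$ are $O(h^\infty)$. Let $B'$ be a slightly larger cutoff than $B$, with $B'B=B+O(h^\infty)$. We conclude that
\[
F_R=\pi_*B\,\Phi_j\,(Be^{TX}B')^j\,B\pi^*+O(h^\infty).
\]
Lemma \ref{tools}(b), Lemma \ref{unc} and \eqref{vdc} now give
\[
\|F_R\|\le Ch^{-\epsilon(d-1)}R^{(d-1)/2}h^{j\eta_1}.
\]
Let $j_0=\lceil d/\eta_1\rceil$. If $R\ge2j_0T$, take $j=j_0$ and use $R\le1/h$ to get $\|F_R\|\le Ch$. Otherwise $R\le C\log(1/h)$, and $j=1$ gives $\|F_R\|\le Ch^{\eta_1/2}$.
\end{proof}

\section{Convergence Result}

Fix a smooth nondecreasing $m:[0,\infty)\to[0,1]$ with $m(u)=u$ near $0$ and $m(u)=1$ for $u\ge2$. Put $\mm=m(\tau^2H)$.

\begin{proposition}[Stability and damping]\label{stab}
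For small $\tau$, the limit $W=\lim_{\varepsilon\downarrow0}W^\varepsilon$ exists in operator norm, and
\begin{equation}\label{damp}
\|Wf\|^2\le(1+C\tau)\|f\|^2-c\la\mm f,f\ra .
\end{equation}
\end{proposition}

\begin{proof}
Let $R_0\ge3$ be fixed below, and let $R_1=\gamma_1\log(1/\tau)$. Write
\[
1=\chi(r/R_0)+[\chi(r/R_1)-\chi(r/R_0)]+\sum_{R=2^jR_1,\ j\ge0}[\chi(r/2R)-\chi(r/R)].
\]
Multiply by $e^{-\varepsilon r^2/2\tau}$ and apply $Q[\cdot]$. Each piece converges in norm as $\varepsilon\downarrow0$. Proposition \ref{long} bounds the terms of the series by $C(\tau/R)^\eta$, uniformly in $\varepsilon$. So the limit $Q$ exists in norm, and $W=e^{-i\tau V/2}Qe^{-i\tau V/2}$.

Write $Q=Q_0+F$ with $Q_0=Q[\chi(r/R_0)]$. Choose $\gamma_1$ so small that the error in Lemma \ref{short} for the second piece is $O(\tau^{1/2})$. Then
\begin{equation}\label{Fsmall}
\|F\|\le\sup_{d(x,y)\ge R_0}J^{-1/2}+o(1)\qquad(\tau\to0).
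\end{equation}
By \eqref{Jlow} there is $c_0\in(0,1)$, independent of $R_0$, with $J^{-1}\le1-c_0\,m(d(x,y)^2/2)$. Lemma \ref{short} and the sharp G\aa rding inequality give
\[
Q_0Q_0^*\le1+C\tau-c_0\mm .
\]
Taking complex conjugates gives the same bound for $Q_0^*Q_0$. Since $|A|\le\frac12(1+A^*A)$, both $|Q_0|$ and $|Q_0^*|$ are at most $1+C\tau-\frac{c_0}2\mm$.

Fix $R_0$ so that $\|F\|\le c_0/4$ for small $\tau$. By Lemma \ref{low} and the symmetry of $F$, we have $F=\mm F\mm+O(\tau^\infty)$. Therefore
\begin{align*}
|\la Qf,f'\ra|\le{}&\la|Q_0|f,f\ra^{1/2}\la|Q_0^*|f',f'\ra^{1/2}
+\frac{c_0}4\la\mm f,f\ra^{1/2}\la\mm f',f'\ra^{1/2}\\
&+C\tau\|f\|\|f'\|.
\end{align*}
By Cauchy--Schwarz this is at most $\la\mathcal Df,f\ra^{1/2}\la\mathcal Df',f'\ra^{1/2}$, where $\mathcal D=1+C\tau-\frac{c_0}4\mm$. Taking the supremum over unit vectors $f'$ gives \eqref{damp} for $Q$. It holds for $W$ because $\|W-Q\|\le C\tau$.
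\end{proof}

\begin{proposition}[Consistency]\label{cons}
There are differential operators $P_k$, $k\ge2$, of order at most $k$ and with $C_b^\infty$ coefficients, such that for each $N\ge2$
\[
\Big\|Wf-e^{-i\tau H}\Big(1+\sum_{2\le k<N}\tau^kP_k\Big)f\Big\|\le C_N\tau^N\|f\|_{H^N}.
\]
\end{proposition}

\begin{proof}
The operator $F'=Q-Q[\chi]$ is uniformly bounded. Lemma \ref{low} gives $F'\chi(8\tau^2H)=O(\tau^\infty)$, and hence $\|F'f\|\le C\tau^N\|f\|_{H^N}$. The remaining part of $W$ is $I_\tau[b]$ with
\[
b=e^{-i\tau(V(x)+V(y))/2}\chi(d(x,y))/J .
\]
Expand the exponential in powers of $\tau$ and apply Lemma \ref{expand}. This gives an expansion with coefficients $P_0,P_1,\dots$, which are unique because they are Taylor coefficients. For $f\in C_c^\infty$, stationary phase in normal coordinates gives $I_\tau[b]f=f-i\tau Hf+O(\tau^2)$. Thus $P_0=1$ and $P_1=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
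Let $k^\varepsilon_y$ be the kernel of $W^\varepsilon$ with one variable fixed at $y$, and let $k_y$ be its value at $\varepsilon=0$. By \eqref{Jlow},
\begin{equation}\label{kL2}
\|k_y\|^2=(2\pi\tau)^{-d}\int_{T_yM}J(y,\exp_yv)^{-1}dv\le C\tau^{-d},
\end{equation}
and $k_y^\varepsilon\to k_y$ in $L^2$, uniformly in $y$. So $K_\cP^\varepsilon$ converges uniformly to
\begin{equation}\label{Kn}
K_\cP(x,y)=\int_Mk_x\,W^{n-2}k_y ,
\end{equation}
which is the kernel of $U_\cP=W^n$. By \eqref{damp}, $\|W^k\|\le C$ for $k\le n$. Write $U_s=e^{-isH}$. Then
\begin{equation}\label{tele}
W^n-U_t=\sum_{l=0}^{n-1}W^{n-1-l}(W-U_\tau)U_{l\tau}.
\end{equation}
Since $U_s$ is uniformly bounded on $H^2$, Proposition \ref{cons} with $N=2$ completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm2}}

\subsection{Symmetric Spaces}

Assume (S). The operator $H$ has the multiplier $e(\lambda)=\frac12(|\lambda|^2+|\rho|^2)$. By uniqueness the operators $P_k$ are invariant, so their multipliers $p_k$ are polynomials of degree at most $k$. Fix a large $N$ and put $b=1+\sum_{2\le k<N}\tau^kp_k$. Propositions \ref{stab} and \ref{cons} say that
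\begin{equation}\label{mult}
|\hat W|^2\le1+C\tau-c\,m(\tau^2e),\qquad|\hat W-e^{-i\tau e}b|\le C(\tau\la\lambda\ra)^N .
\end{equation}
By \eqref{kL2} and Plancherel's theorem, $\int|\hat W|^2p\,d\lambda\le C\tau^{-d}$, and
\[
K_\cP(o,x)=\int\hat W(\lambda)^n\varphi_\lambda(x)p(\lambda)\,d\lambda .
\]
For $|\lambda|\ge\tau^{-3/4}$ we have $|\hat W|^{n-2}\le Ce^{-c\tau^{-1/2}}$, so this region contributes $O(\tau^\infty)$. For $|\lambda|\le2\tau^{-3/4}$, \eqref{mult} gives $|b|\le1+C\tau$ and $\hat W^n=e^{-ite}b^n+O(\tau^{N/4-1})$. Hence, for large $N$,
\[
K_\cP(o,x)=\int e^{-ite}a_\tau\varphi_\lambda(x)p\,d\lambda+O(\tau),\qquad a_\tau=\chi(\tau^{3/4}|\lambda|)\,b^n ,
\]
uniformly in $x$. On the support of $a_\tau$ we have $n|b-1|\le C\tau\la\lambda\ra^2$, and $n|\partial^\alpha b|\le C\tau\la\lambda\ra\le C$ for $\alpha\ne0$. Also $\tau\la\lambda\ra^2\ge1$ wherever the cutoff differs from $1$. It follows that
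\[
|\partial^\alpha(a_\tau-1)|\le C_\alpha\tau\la\lambda\ra^2\qquad\text{for all }\alpha\text{ and }\lambda .
\]
The kernel $K_t(o,x)$ is the same oscillatory integral with $a_\tau$ replaced by $1$. Each integration by parts against $e^{-it|\lambda|^2/2}$ gains a factor $\la\lambda\ra^{-1}$ and loses at most $C\la d(o,x)\ra$. After $2d+3$ such steps the integrals converge absolutely. So $K_t$ is bounded and continuous, and
\[
|K_\cP(o,x)-K_t(o,x)|\le C\tau\la d(o,x)\ra^{2d+3}\varphi_0(x)+C\tau\le C\tau .
\]
By invariance, this proves Theorem \ref{thm2} under (S).

\subsection{Propagation at a Fixed Frequency}

Assume (N) from now on. Let $h$ be small, with $h\ge\tau^{4/5}$, so that $\tau\le h^{5/4}$.

\begin{definition}
A \textbf{word} is a product of at most $n$ factors equal to $W$ or $U_\tau$, with at most one further factor, taken from a fixed bounded subset of $\Psi^c$. Its \textbf{duration} is $\tau$ times the number of factors $W$ and $U_\tau$.
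\end{definition}

Words are uniformly bounded by \eqref{damp}. All estimates below are uniform over words.

\begin{lemma}\label{dyson}
Let $w$ be a word of duration $s\le h^{7/8}$, let $\psi\in C_c^\infty(\mathbb R)$, and let $N\ge1$. Up to $O(h^N)$, the operator $w\psi(h^2H)$ is a linear combination of operators
\begin{equation}\label{term}
U_{s_j}E_jU_{s_{j-1}}\cdots E_1U_{s_0}\psi(h^2H),\qquad s_i\ge0,\quad\sum_is_i=s .
\end{equation}
Here $j\le8N+1$, the $E_i$ lie in a bounded subset of $\Psi^c$, and the absolute sum of the coefficients is bounded.
\end{lemma}

\begin{proof}
The operator $\mathcal E=\sum_{2\le k<N'}(\tau/h)^{k-2}h^kP_k$ is a semiclassical differential operator with uniformly bounded coefficients. For $\psi_1\in C_c^\infty(\mathbb R)$, Proposition \ref{cons} gives
\begin{equation}\label{onestep}
(W-U_\tau)\psi_1(h^2H)=\tau^2h^{-2}\Big(U_\tau\mathcal E\psi_1(h^2H)+O(h^{(N'-2)/4})\Big).
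\end{equation}
As in \eqref{tele}, write $w=w_0+\sum w'(W-U_\tau)w''$, where $w_0$ and $w''$ contain no factor $W$. Up to $O(h^\infty)$ we may insert a cutoff $\psi_1(h^2H)$ to the left of $w''$. Apply \eqref{onestep} with $N'$ large, and repeat the procedure on $w'$. Each round multiplies the total weight by at most $(s/\tau)\tau^2h^{-2}\le h^{1/8}$. After $8N$ rounds, the terms that still contain $W$ add up to $O(h^N)$.
\end{proof}

\begin{lemma}\label{freq}
Let $I$ be a compact interval and $I'$ a fixed neighbourhood of $I$. For every word $w$,
\[
1_{\mathbb R\setminus I'}(h^2H)\,w\,1_I(h^2H)=O(h^\infty).
\]
\end{lemma}

\begin{proof}
Let $I_1$ be an interval, and let $I_2$ be the set of points at distance at least $\ell$ from it. For an operator $Z=1_{I_2}(h^2H)Z1_{I_1}(h^2H)$ we have $\ell\|Z\|\le\|[h^2H,Z]\|$. For $E\in\Psi^c$, the $k$-fold commutator of $h^2H$ with $E$ is $O(h^k)$. Hence
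\[
\|1_{I_2}(h^2H)E1_{I_1}(h^2H)\|\le C_k(h/\ell)^k .
\]
Take $\ell=h^{15/16}$. By Lemma \ref{dyson}, a word of duration at most $h^{7/8}$ enlarges a spectral interval by at most $C_N\ell$, up to an error $O(h^N)$. Any word is a product of $O(h^{-7/8})$ such words. The total enlargement is $O(h^{1/16})$, and the total error is $O(h^{N-1})$.
\end{proof}

From now on $\psi(u)=\chi(u)-\chi(4u)$. On $[0,\infty)$ it is supported in $[\frac14,2]$.

\begin{lemma}\label{wkb}
Put $T_1=(\log h)^2$. Let $w$ be a word of duration $hT$, with $T_1\le T\le2T_1$. Fix $y$, and write $r=d(\cdot,y)$, $S=S(\cdot,y)$, $J=J(\cdot,y)$. For every $N$, up to $O(h^N)$ in $L^2$, the function $h^{d/2}w\psi(h^2H)\delta_y$ has the form
\begin{equation}\label{state}
T^{-d/2}e^{iS/hT}J^{-1/2}a,\qquad
\operatorname{supp}a\subset\{\tfrac12\le r/T\le3\},\quad|\nabla^ka|\le C_kT_1^{C_k}.
\end{equation}
The constants do not depend on $y$.
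\end{lemma}

\begin{proof}
For $1\le T\le2T_1$, call a function of the form \eqref{state} a \emph{state at time} $T$. We have $J^{-1}dx=dv$ in normal coordinates at $y$. By Lemma \ref{ode}(b), each semiclassical Sobolev norm of a state is therefore at most $P(T_1)$. Errors below are measured in these norms, which $U_s$ preserves up to a constant.

By Lemma \ref{dyson} it suffices to treat the operators \eqref{term}. Factors $E_i$ that act before time $h$ can be moved to time $h$ by Egorov's theorem. The usual parametrix for bounded semiclassical time shows that $h^{d/2}U_h\psi(h^2H)\delta_y$ is a state at time $1$, up to $O(h^\infty)$. Operators in $\Psi^c$ map states to states up to $O(h^\infty)$. This is the stationary phase expansion, whose terms of order $k$ are bounded by $h^kP(T_1)$ because of Lemma \ref{ode}(b).

It remains to propagate a state from time $T'$ to time $T\ge T'$. By the computation behind \eqref{vv}, the function \eqref{state} solves $\partial_Tu+ihHu=0$ exactly when
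\[
(\partial_T+T^{-1}\nabla S\cdot\nabla)a=-ih\,J^{1/2}HJ^{-1/2}a .
\]
Solve this to order $N$ in $h$ by successive transport equations. The transport preserves $r/T$, and hence the support condition. Since $S$ is convex, Lemma \ref{ode}(b) and (c) bound each derivative of each term by $P(T_1)$. The remaining error is $h^N$ times a state, and Duhamel's formula completes the proof.
\end{proof}

\begin{proposition}\label{disp}
Let $w$ be a word of duration $t$, and let $\psi_0\in C_c^\infty(\mathbb R)$. The kernel of $\psi_0(h^2H)\,w\,\psi(h^2H)$ is $O(h^\infty)$, uniformly on $M\times M$.
\end{proposition}

\begin{proof}
Fix $x,y$, and let $\ell$ be the distance to a complete geodesic through both points. All constants will be independent of this geodesic. The function $\ell$ is convex. By Hessian comparison, $\nabla^2\ell$ is bounded on $\{\ell\ge\frac12\}$, and along unit speed geodesics
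\[
\ddot\ell\ge\kappa\tanh(\kappa\ell)(1-\dot\ell^2).
\]
Define subsets of $SM$ by
\[
\Omega=\{\ell\ge1,\ \dot\ell\ge0\},\qquad\Omega'=\{\ell\ge2,\ \dot\ell\ge\tfrac12\}.
\]
There is $L$ such that $\varphi^s\Omega\subset\Omega'$ for $s\ge L$. The set $\Omega'$ has positive distance from the complement of $\Omega$. By mollification we find $a_1\in C_b^\infty(SM)$ with $0\le a_1\le1$, supported in $\Omega$, and equal to $1$ on a uniform neighbourhood of $\Omega'$. Put
\[
A=\Op_h\big(a_1(x,\xi/|\xi|)\,a_2(|\xi|)\big),
\]
where $a_2\in C_c^\infty((0,\infty))$ takes values in $[0,1]$ and equals $1$ on $[\frac14,4]$. The sharp G\aa rding inequality gives $\|1-A\|\le1+Ch$.

Write $w=w_k\cdots w_1w_0$, where $w_0$ has duration $hT$ with $T\in[T_1,2T_1]$, and the other factors have durations in $[2Lh,4Lh]$. Then $k=O(1/h)$. Put $u_i=w_i\cdots w_0\psi(h^2H)\delta_y$.

\emph{The wave leaves the geodesic.} By Lemma \ref{wkb}, $h^{d/2}u_0$ is a state up to $O(h^N)$. The part of $\{\ell\le L+3\}$ within distance $3T$ of $y$ has volume $O(T)$. On the support of the state, $J^{-1/2}\le Ce^{-cT_1}=O(h^\infty)$. So the part of the state in $\{\ell\le L+3\}$ is $O(h^\infty)$ in $L^2$.

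Along a ray from $y$, the function $\ell$ is convex and starts at $0$. The ray is therefore in $\Omega$ once $\ell\ge1$, and in $\Omega'$ once $\ell\ge L+1$. So where $\ell\ge L+1$, the frequency $\nabla S/T$ of the state lies well inside the set where the symbol of $A$ equals $1$. Non-stationary phase gives $(1-A)u_0=O(h^\infty)$.

\emph{The wave does not return.} Choose $\psi_1\in C_c^\infty((\frac18,\frac92))$ equal to $1$ near $[\frac14,2]$. By Lemma \ref{freq}, $u_i=\psi_1(h^2H)u_i+O(h^\infty)$. On the support of $A\psi_1(h^2H)$ the direction lies in $\Omega$ and the speed lies in $[\frac12,3]$. Lemma \ref{dyson} and Egorov's theorem give
\[
(1-A)w_{i+1}A\psi_1(h^2H)=O(h^\infty).
\]
Hence
\[
(1-A)u_{i+1}=(1-A)w_{i+1}(1-A)u_i+O(h^\infty).
\]
By \eqref{damp}, $\|(1-A)w_{i+1}\|\le1+Ch$ for all $i$ except at most one, for which it is bounded. After $O(1/h)$ steps we still have $(1-A)u_k=O(h^\infty)$.

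The kernel in question is $\la u_k,\bar\psi_0(h^2H)\delta_x\ra$. Since $\ell(x)=0$ and $A$ is supported in $\{\ell\ge1\}$, we have $A^*\bar\psi_0(h^2H)\delta_x=O(h^\infty)$. The proposition follows.
\end{proof}

\subsection{Summation over Frequencies}

For $\lambda$ a power of $2$, put $\Pi_\lambda=\chi(H/\lambda^2)$. Then $\Pi_\lambda-\Pi_{\lambda/2}=\psi(H/\lambda^2)$, and $\|\Pi_\lambda\delta_y\|\le C\lambda^{d/2}$. Let $\lambda_*$ be the power of $2$ in $[\tau^{-3/4},2\tau^{-3/4})$.

\begin{lemma}\label{high}
Uniformly on $M\times M$, $K_\cP(x,y)=(\Pi_{\lambda_*}W^n\Pi_{\lambda_*})(x,y)+O(\tau^\infty)$.
\end{lemma}

\begin{proof}
Let $\|f\|=1$ and $f_k=W^k(1-\Pi_{\lambda_*/2})f$ for $k\le n$. Apply Lemma \ref{freq} with $h=1/\lambda_*$ and take transposes. This shows that $f_k$ has spectrum in $\{H\ge\lambda_*^2/8\}$, up to $O(\tau^\infty)$. On that set $\mm\ge c\tau^{1/2}$. So \eqref{damp} gives
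\[
\|f_{k+1}\|^2\le(1-c\tau^{1/2})\|f_k\|^2+O(\tau^\infty).
\]
As $n=t/\tau$, we conclude that
\begin{equation}\label{kill}
W^{n-2}(1-\Pi_{\lambda_*/2})=O(\tau^\infty).
\end{equation}

Put $g_y=k_y-W\Pi_{\lambda_*}\delta_y$, which has norm $O(\tau^{-d/2})$. By symmetry, $\int g_y\,\Pi_{\lambda_*/2}f$ is the value at $y$ of
\[
f'=(1-\Pi_{\lambda_*})W\Pi_{\lambda_*/2}f .
\]
Lemma \ref{freq} gives $\|f'\|=O(\tau^\infty)$. By \eqref{Jlow} and Lemma \ref{ode}(b), $W$ maps $L^2$ into $C^1_b$ with norm at most $\tau^{-C}$, and so does $\Pi_{\lambda_*}$. Hence $\|f'\|_{C^1}\le\tau^{-C}$, and interpolation gives $\sup|f'|=O(\tau^\infty)$. Thus $\Pi_{\lambda_*/2}g_y=O(\tau^\infty)$. With \eqref{kill} this yields $W^{n-2}g_y=O(\tau^\infty)$. So in \eqref{Kn} we may replace $k_y$ by $W\Pi_{\lambda_*}\delta_y$ and, by symmetry, $k_x$ by $W\Pi_{\lambda_*}\delta_x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2} under \emph{(N)}]
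For any operator $D$, and with $h=1/\lambda$,
\begin{equation}\label{dyad}
\Pi_\lambda D\Pi_\lambda-\Pi_{\lambda/2}D\Pi_{\lambda/2}
=\Pi_\lambda D\psi(h^2H)+\psi(h^2H)D\Pi_{\lambda/2}.
\end{equation}
If $D$ has a symmetric kernel, the second term is the transpose of a term like the first.

First take $D=U_t$. It is a word for every $\tau=t/n$, so Proposition \ref{disp} applies for all small $h$. The kernel of \eqref{dyad} is then $O(\lambda^{-\infty})$. Summing over $\lambda$, we see that $K_t$ is bounded and continuous, and that it differs from the kernel of $\Pi_{\lambda_*}U_t\Pi_{\lambda_*}$ by $O(\tau^\infty)$.

Next take $D=W^n-U_t$. Let $\lambda_0<\lambda\le\lambda_*$, where $\lambda_0$ is a large fixed power of $2$. Insert \eqref{onestep} in \eqref{tele}, with $\psi_1=\chi(\cdot/2)$. For any $N$ this gives
\[
D\psi(h^2H)=\tau^2h^{-2}\sum_{l=0}^{n-1}W^{n-1-l}U_\tau\,\mathcal E\psi_1(h^2H)\,U_{l\tau}\,\psi(h^2H)+O(\tau h^N).
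\]
Each of the $n$ summands is a word of duration $t$ applied to $\psi(h^2H)$. By Proposition \ref{disp}, the kernel of \eqref{dyad} is at most $C\tau\lambda^{-1}$. The kernel of $\Pi_{\lambda_0}D\Pi_{\lambda_0}$ is $O(\tau)$ by Theorem \ref{thm1}. Summing over $\lambda$, the kernel of $\Pi_{\lambda_*}D\Pi_{\lambda_*}$ is $O(\tau)$. Lemma \ref{high} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By \eqref{vol} and Fubini's theorem, the regularized integral is the integral of $F$ against a product of $k+1$ kernels \eqref{defK}, one for each interval $[t_{j-1},t_j]$. Let $\varepsilon\downarrow0$, using Theorem \ref{thm1}. Then apply Theorem \ref{thm2} to each factor.
\end{proof}

\appendix
\section{ODE Estimates}

\begin{proof}[Proof of Lemma \ref{ode}]
(a) Differentiating the geodesic equation and using Gronwall's inequality bounds the derivatives of $\exp$. In nonpositive curvature $\|(d\exp_x)^{-1}\|\le1$. The inverse function theorem then bounds the derivatives of $(x,y)\mapsto\exp_x^{-1}y$, and hence those of $S$ and $J^{\pm1}$.

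(c) Commuting covariant derivatives gives
\[
\nabla^kDf=D\nabla^kf+\sum_{i=1}^k(\nabla^2\phi)_i\nabla^kf+\sum_{j<k}b_j*\nabla^jf .
\]
Here $(\nabla^2\phi)_i$ acts on the $i$-th slot. The $b_j$ are polynomials in $\nabla\phi,\dots,\nabla^{k+1}\phi$ and in the derivatives of the curvature. Take the inner product with $\nabla^kf$. The Hessian terms are nonnegative, and (c) follows.

(b) Let $r=d(\cdot,y)$. By (a) we may assume $r\ge1$. There $\nabla^2r$ is nonnegative and bounded, by Hessian comparison. For $k\ge3$, differentiating $|\nabla r|^2=1$ a total of $k$ times shows that
\[
\nabla_{\nabla r}\nabla^kr+\sum_{i=1}^k(\nabla^2r)_i\nabla^kr
\]
is a polynomial in the lower derivatives of $r$ and the derivatives of the curvature. As in (c), $\partial_r|\nabla^kr|$ is bounded by such a polynomial. By induction every $\nabla^kr$ grows at most polynomially. This proves the bound for $S$. For $\log J$, use $\partial_r\log J=\Delta r-(d-1)/r$ and apply (c) inductively with $\phi=r$.
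\end{proof}

\end{document}
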